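\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ot}{\otimes}
\newcommand{\un}{{\underline n}}
\newcommand{\um}{{\underline m}}
\newcommand{\ue}{{\underline\varepsilon}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Khovanov homology for coloured links over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every commutative ring, every choice of the parameters of Khovanov
homology and every colouring, we find the largest degree in which Khovanov's
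cabling complex can have homology. Every link attains this degree once its
framing is large enough. For Bar-Natan's theory over $\bF_p[H]$ we also bound
the torsion of the higher homology from above and below.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov's categorification of the coloured Jones polynomial \cite{Kh} is a
complex whose term of degree $i$ consists of $\binom{n-i}{i}$ copies of the
homology of the cable $K^{n-2i}$. We call $i$ the \emph{cabling degree}.
Mackaay and Turner \cite{MT} built this complex from the filtered Bar-Natan
theory over $\bF_2$. Their main theorem says that, for every link, its homology
lies in cabling degree zero and is the symmetric part of the homology of the
largest cable. The same is now known for Khovanov homology over a field of
characteristic zero, through work of Grigsby, Licata and Wehrli \cite{GLW},
Hogancamp, Rose and Wedrich \cite{HRW} and Ritter von Merkl \cite{RvM}.

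These results leave out the graded theories in positive characteristic,
including Khovanov's original one over $\bF_2$ and Bar-Natan's over
$\bF_2[H]$. They also leave out the theories over $\bZ$ and over
$\bZ[\frac12]$, the latter constructed by Beliakova and Wehrli \cite{BW}. Qi,
Robert, Sussan and Wagner \cite{QRSW} recently pointed out that in
characteristic $p$ Khovanov's complex is modelled on a resolution of a Weyl
module or its dual.

In this paper we settle what the theorem of Mackaay and Turner becomes in
general. Let $R$ be a non-zero commutative ring, and use the Frobenius algebra
$R[x]/(x^2-hx-t)$ with discriminant $\delta=h^2+4t$. For a prime $p$, write
$n+1=p^s\mu$ with $p\nmid\mu$ and put $d_p(n)=\lfloor\mu/p\rfloor$. Put
$d_0(n)=0$. For a colouring $\un=(n_1,\dots,n_k)$ define
\begin{equation}\label{eq:d}
d_R(\un)=\max_{\mathfrak m\ni\delta}\ \sum_{a=1}^k
d_{\operatorname{char}R/\mathfrak m}(n_a),
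\end{equation}
where $\mathfrak m$ runs over the maximal ideals containing $\delta$, and
$d_R(\un)=0$ if there are none. Our main result, Theorem \ref{thm:main}, is
that \emph{the coloured homology of every framed link vanishes above cabling
degree $d_R(\un)$, and is non-zero in that degree for every link with
sufficiently large framing}. The case $\delta=1$, $R=\bF_2$ is the theorem of
\cite{MT}. For the two graded theories in characteristic two mentioned above,
its conclusion holds for all links exactly when every $n_a+1$ is a power of
two.

Section \ref{sec:def} sets up the theory. In Section \ref{sec:complex} we
study the complex attached to one colour, where $d_p(n)$ appears as the good
filtration dimension of a Weyl module, computed by Parker \cite{P1,P2}. In
Section \ref{sec:links} we calculate the top homology of the cables of a
highly twisted link and deduce Theorem \ref{thm:main}. For even colours,
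Theorem \ref{thm:ext} identifies part of the coloured homology with
$\Ext$-groups of $SL_2$. Section \ref{sec:torsion} treats torsion over
$\bF_p[H]$. There the optimal exponent is found for infinitely many colours,
but in general only up to a factor $p/(p-1)$. The last section decides over
which fields Khovanov's alternative definition gives the same answer.

\section{Defining the coloured theory}\label{sec:def}

\subsection{Khovanov homology over a ring}
Fix $h,t\in R$ and let $A=R[x]/(x^2-hx-t)$, with counit $1\mapsto0$,
$x\mapsto1$. We write $\KH^j(L)$ for the associated link homology in
homological degree $j$, a positive crossing contributing degrees $0$ and $1$.
We use the strictly functorial version, defined over $S=\bZ[h,t]$ by
$\mathfrak{gl}_2$ foams \cite{Bl,ETW,BHPW}, and need three standard properties.

\begin{enumerate}
\item[(K1)] Dotted oriented link cobordisms induce maps which preserve $j$ and
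depend only on the isotopy class. They satisfy Bar-Natan's relations
\cite{BN}. A sphere bounding a ball in the complement of the other components
is $0$, and is $1$ if it carries a dot. A dot $x$ satisfies $x^2=hx+t$. A neck
may be cut at the cost of $x\ot1+1\ot x-h$.
\item[(K2)] The theory is local. For a tangle diagram in a disc whose
endpoints are alternately incoming and outgoing, the complex can be taken to be
Bar-Natan's complex of flat tangles and dotted cobordisms, oriented by
chessboard shading. After gluing, these cobordisms induce the maps in (K1).
This is the equivalence between foams and cobordisms of \cite{BHPW}.
\item[(K3)] If $x^2-hx-t=(x-u)(x-v)$ with $u-v$ invertible, then $\KH^*(L)$ is
free on the labellings of the components by $u$ and $v$. A dot on a component
acts by its label, and the degree is twice the linking number of the
$u$-sublink with the $v$-sublink \cite{Lee,Tu,MTV}.
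\end{enumerate}

\subsection{The dotted Temperley--Lieb category}
The category $\cD$ has objects $0,1,2,\dots$. Its morphisms are $R$-linear
combinations of dotted crossingless diagrams, modulo isotopy and the local
relations
\begin{gather}
\text{circle}=2,\qquad\text{dotted circle}=h,\qquad x^2=hx+t,\label{eq:r1}\\
x_1+x_2-h=\cup^\bullet\cap+\cup\,\cap^\bullet-h\,\cup\cap.\label{eq:r2}
\end{gather}
In \eqref{eq:r2}, $x_1$ and $x_2$ are dots on two adjacent strands, and
$\bullet$ marks a dotted cup or cap. The undotted diagrams form the
Temperley--Lieb category $\TL$. Juxtaposition is written $\ot$. A
\emph{module} is an $R$-linear functor from $\cD$ to $R$-modules, and
similarly in several variables. Modules extend to direct sums and summands.

Let $L$ be an oriented framed link with $k$ components. In its cable $L^\un$,
orient the copies of each component alternately, starting with the given
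orientation. Multiplying diagrams by the components makes
$\un\mapsto\KH^j(L^\un)$ a module in $k$ variables, as in \cite{HRW}. Indeed,
\eqref{eq:r1} follows by cutting the neck of a torus. For \eqref{eq:r2}, take
the surface which is the identity over one arc of a component and $\cup\cap$
over the complementary arc. Cutting one or the other of its two necks gives the
two sides.

Here is a second module. Let $V=R^2$, and let $x$ be a matrix with trace $h$
and determinant $-t$. Put $E(n)=V\ot V^*\ot V\ot\cdots$, with $n$ factors.
Caps and cups act by evaluation and coevaluation, and dots by $x$ or its
transpose. Relation \eqref{eq:r2} is then the polarised Cayley--Hamilton
identity.

For $\eps\in\{0,1\}$ put $P_\eps(n)=\Hom_\cD(\eps,n)$. It is acted on by
$B_0=R$ or $B_1=A$, through a dot at the source. For $m\equiv\eps\pmod2$, let
$\iota_m\colon\eps\to m$ consist of $\eps$ vertical strands followed by
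$(m-\eps)/2$ unnested dotted cups. A \emph{cup diagram} is an undotted diagram
without caps or circles. The following basis goes back to Russell \cite{Ru}.

\begin{lem}\label{lem:basis}
Let $n\equiv\eps\pmod 2$. The $\binom n{\lfloor n/2\rfloor}$ elements
$\gamma\iota_m$, where $\gamma\colon m\to n$ is a cup diagram, form a
$B_\eps$-basis of $P_\eps(n)$. If $R$ is a domain and
$x=\operatorname{diag}(u,v)$ with $u\ne v$, then $E$ is faithful.
\end{lem}

\begin{proof}
Bending endpoints identifies $\Hom_\cD(m,n)$ with $P_0(m+n)$, so we may assume
$\eps=0$. The proposed basis consists of the matchings in which only outermost
arcs have dots, at most one each. Relation \eqref{eq:r2} moves a dot from an
arc to the arc immediately enclosing it, modulo terms with fewer dots on the
same matching and terms with fewer nested pairs of arcs. So these matchings
span.

Suppose $R$ is a domain and $x=\operatorname{diag}(u,v)$ with $u\neq v$. Over
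the fraction field, dots give the projections onto the two coordinate lines.
Cups decorated with these projections produce every basis tensor of weight
zero in $E(n)$, and there are $\binom n{n/2}$ of them. Thus our spanning set
has linearly independent image, and $E$ is faithful. Applying this to
$\bZ[u,v]\supset S$ gives the basis over $S$, and hence over every $R$.
\end{proof}

\subsection{Defining coloured homology}
A \emph{dot-row} is a row of $n$ points together with some disjoint pairs of
adjacent points. The complex $C_n$ over $\TL$ has, in degree $i$, one copy of
the object $n-2i$ for each dot-row with $i$ pairs. Its differential $\partial$
adds a pair in all possible ways. Each addition acts by the corresponding cap,
with sign $(-1)^l$ if $l$ pairs lie to its left. For a module $M$ in $k$
variables, let $M(C_\un)$ be the total complex of $M(C_{n_1},\dots,C_{n_k})$.
Writing $\cH^i$ for cohomology, the \emph{coloured homology} of $L$ is
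\[
\KH^{i,j}_\un(L)=\cH^iM(C_\un),\qquad\text{where }M(\um)=\KH^j(L^\um).
\]
We omit $j$ when summing over it. Taking $R=\bF_2$, $h=1$, $t=0$ gives the
theory of \cite{MT}. The endomorphisms $1-\cup_l\cap_l$ generate an action of
$\mathfrak S_\un=\prod_a\mathfrak S_{n_a}$ on $\KH^*(L^\un)$, which in that
case is the action permuting Lee's generators.

\section{Calculating Khovanov's complex}\label{sec:complex}

We first treat an invertible discriminant, by a leading-word argument familiar
from Koszul algebras.

\begin{prop}\label{prop:unit}
If $\delta$ is invertible, then $\cH^iM(C_\un)=0$ for every module $M$ and all
$i>0$. Moreover $\KH^0_\un(L)$ is projective of rank $\prod_a(n_a+1)$.
\end{prop}

\begin{proof}
After the faithfully flat extension $R\to A$ we have $x^2-hx-t=(x-u)(x-v)$,
with $u-v$ invertible. Decompose each strand by the idempotents
$e_u=(x-v)/(u-v)$ and $e_v=1-e_u$. A cap vanishes on two strands carrying
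different idempotents. On two strands carrying the same one it is invertible:
by \eqref{eq:r1} and \eqref{eq:r2}, the cup carrying that idempotent is its
inverse. Write $+$ for $e_u$ in an odd position or $e_v$ in an even position,
and $-$ otherwise. Then $M(n)=\bigoplus_wM(w)$, summed over words in $+$ and
$-$. A cap deletes $+-$ or $-+$ isomorphically, and kills $++$ and $--$.

Let $k=1$. The summands of $M(C_n)$ are indexed by a word $w$ of length $n$
together with a dot-row each of whose pairs reads $+-$ in $w$. Filter by the
number of $l<l'$ with $w_l=+$ and $w_{l'}=-$. Capping $+-$ preserves $w$,
whereas capping $-+$ raises this number. The occurrences of $+-$ in $w$ are
disjoint. So the associated graded complex is a sum, over $w$, of cubes of
isomorphisms indexed by these occurrences. Such a cube is acyclic unless
$w=-\cdots-+\cdots+$. These $n+1$ words contribute $M(w)$ in degree zero. For
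general $k$ use $k$-tuples of words. In the case of a link, each $M(w)$ is
free of rank one by (K3).
\end{proof}

Now let $\bK$ be a field of characteristic $p\ge0$, and let $G=SL_2$ over
$\bK$. Write $\Delta(n)$ for the Weyl module of symmetric tensors in
$V^{\ot n}$, and $\nabla(n)$ for its dual. A \emph{Weyl filtration} has
quotients $\Delta(m)$, a \emph{good filtration} has quotients $\nabla(m)$, and
a $G$-module with both is \emph{tilting}. We use the following facts.

\begin{enumerate}
\item[(G1)] Identifying $V^*$ with $V$, the functor $E$ embeds $\TL$ fully and
faithfully in the tilting modules; see \cite{TW}. It respects $\ot$ up to
signs which depend only on the source and target of a diagram, and which do
not affect isomorphism classes of complexes.
\item[(G2)] $\Ext^i_G(\Delta(m),\nabla(n))=0$ for $i>0$. A module $X$ has a
good filtration if and only if $\Ext^1_G(\Delta(m),X)=0$ for all $m$. Both
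kinds of filtration are preserved by tensor products, and Weyl filtrations by
kernels of surjections \cite[II.4]{J}.
\item[(G3)] Let $p>0$. If $\Delta(m)$ and $\Delta(n)$ meet the same block,
then $m+1\equiv\pm(n+1)\pmod{2p}$. Let
$\St_s=\Delta(p^s-1)=\nabla(p^s-1)$, and let $[s]$ denote the $s$-th Frobenius
twist. Then $X\mapsto\St_s\ot X^{[s]}$ is an equivalence onto a sum of blocks.
It takes $\Delta(m)$ to $\Delta(p^s(m+1)-1)$, and likewise for $\nabla$
\cite[II.3.19, II.6.17, II.10.5]{J}.
\end{enumerate}

Proposition \ref{prop:unit}, applied to $E$ with $x=\operatorname{diag}(1,0)$,
recovers the fact that $E(C_n)$ is a resolution of $\Delta(n)$. By (G2) there
are no higher extensions between tilting modules. Hence maps of $G$-modules
lift to bounded tilting resolutions, uniquely up to homotopy.

The next lemma is due to Parker \cite{P1,P2}. We include a short proof.

\begin{lem}\label{lem:gfd}
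Let $p>0$ and $n+1=p^s\mu$ with $p\nmid\mu$. Then
$\Ext^i_G(\Delta(m),\Delta(n))=0$ for all $m$ and all $i>d_p(n)$. For
$i=d_p(n)$ this group is non-zero when $m+1=p^s\mu_0$, where $0<\mu_0<p$ and
$\mu_0\equiv\pm\mu\pmod{2p}$.
\end{lem}

\begin{proof}
We use induction on $n$. By (G3) we may assume $n+1=bp+l$ with $0<l<p$, so
that $d_p(n)=b$. If $b=0$ then $\Delta(n)=\nabla(n)$ and the claim is clear.
If $b\ge1$, let $Y$ be the summand of $\Delta(bp-1)\ot V^{\ot l}$ in the
linkage class of $n$. Its Weyl filtration is
\[
0\to\Delta(n)\to Y\to\Delta(n-2l)\to0.
\]
Here $d_p(n-2l)=b-1$, and $n-2l$ has the same $\mu_0$ as $n$. As
$\Delta(m)\ot V^{\ot l}$ has a Weyl filtration, induction shows that
$\Ext^i_G(\Delta(m),Y)=0$ for $i>d_p(b-1)$. Note that
$d_p(b-1)\le\max(0,b-2)$. The long exact sequence now gives the vanishing, and
also the non-vanishing if $b\ge2$.

If $b=1$ then $Y$ has a good filtration. But $\Delta(n)$ does not, since
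$p\mid\binom nl$ implies that it is not simple. So the sequence does not
split, and $n-2l+1=\mu_0$ as required.
\end{proof}

Let $Z^i$ be the cocycles of $E(C_n)$ in degree $i$. They have Weyl
filtrations, by descending induction, and dimension shifting gives
\begin{equation}\label{eq:shift}
\Ext^{l}_G(\Delta(m),Z^i)\cong\Ext^{i+l}_G(\Delta(m),\Delta(n))\qquad(l\ge1).
\end{equation}

\begin{prop}\label{prop:vanish}
Over any $R$, we have $\cH^iM(C_\un)=0$ for every module $M$ and all
$i>d_R(\un)$.
\end{prop}

\begin{proof}
Localise at a maximal ideal. By Proposition \ref{prop:unit} we may assume that
it contains $\delta$. If $p\geq0$ is the residue characteristic, then $R$ is
an algebra over $\bZ_{(p)}$, where $\bZ_{(0)}=\mathbb Q$.

Work first over the prime field. For $i\ge d_p(n)$, the module $Z^i$ has a
good filtration by \eqref{eq:shift} and Lemma \ref{lem:gfd}, or by
semisimplicity if $p=0$. Thus $0\to Z^i\to E(C_n^i)\to Z^{i+1}\to0$ splits. By
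(G1) there is a homotopy $\eta$ over $\TL$ such that
$1-\partial\eta-\eta\partial$ vanishes in degrees above $d_p(n)$. Lift the
coefficients of $\eta$ to $\bZ_{(p)}$. We obtain an endomorphism $\varphi_n$
of $C_n$ which is homotopic to the identity and divisible by $p$ in those
degrees.

The product $\varphi=(\varphi_{n_1},\dots,\varphi_{n_k})$ is homotopic to the
identity, and is divisible by $p$ in total degrees above $\sum_ad_p(n_a)$.
Temperley--Lieb algebras over $\bZ_{(p)}$ are finite modules, so $1-\varphi$
is invertible in these degrees. It therefore induces a map on the cohomology
there which is both invertible and zero.
\end{proof}

Let $W_m(n)$ be the quotient of $\Hom_\TL(m,n)$ by the diagrams containing a
cap. It has the cup diagrams $m\to n$ as a basis.

\begin{lem}\label{lem:cell}
Over a field $\bK$ there is a natural isomorphism
$W_m(-)\cong\Hom_G(\Delta(m),E(-))$. In particular
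$\cH^iW_m(C_n)\cong\Ext^i_G(\Delta(m),\Delta(n))$.

If $B_\eps\to\bK$ is a ring homomorphism which kills $\delta$, and
$x^2-hx-t$ has a root in $\bK$, then as functors on $\TL$
\[
\bK\ot_{B_\eps}P_\eps\cong\bigoplus_{m\equiv\eps\ (2)}W_m .
\]
\end{lem}

\begin{proof}
If $T$ is tilting, $\Hom_G(-,T)$ is exact on modules with Weyl filtrations. So
$\Hom_G(\Delta(m),T)$ is the cokernel of
$\Hom_G(E(C_m^1),T)\to\Hom_G(E(C_m^0),T)$. Together with (G1) and (G2), this
gives the first two statements.

For the last, let $\rho$ be the double root and replace $x$ by $x-\rho$. The
relations become those with $h=t=0$, and a dot at the source becomes zero. A
cap composed with $\iota_m$ produces a dotted circle, two dots on one arc, or
a dot at the source, and so vanishes. Thus $\gamma\mapsto\gamma\iota_m$
defines a natural map from $W_m$. The sum of these maps is an isomorphism by
Lemma \ref{lem:basis}.
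\end{proof}

\section{Calculating coloured homology for links}\label{sec:links}

To show that Proposition \ref{prop:vanish} is sharp we find the modules
$P_\eps$ inside the homology of cables. The top degree of torus links and of
twisted cables was studied by Sto\v si\'c \cite{St} and Tagami \cite{Ta}. For
the unknot and even cables it is described through the arc algebra in
\cite{MN}, and Ren and Willis \cite{RW} have related results for large
framings. We need the whole module structure, over any ring and for both
parities.

A flat $(n,n)$-tangle without circles can be written as
$\gamma'\bar\gamma$, where $\gamma,\gamma'\colon j\to n$ are cup diagrams and
the bar denotes reflection. The number $j$ is its \emph{through-degree}. Let
$F_n$ be the positive full twist. Estimates like the following are due to
Rozansky \cite{Ro}; see also \cite{Wi}.

\begin{lem}\label{lem:twist}
For $f\ge1$, the complex of the alternately oriented braid $F_n^f$ is homotopy
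equivalent to a bounded complex of flat tangles without circles, in which each
term of through-degree $j$ has homological degree at most
$-f\lfloor j^2/2\rfloor$.
\end{lem}

\begin{proof}
We repeatedly remove circles by delooping, and replace the pieces of a
filtered complex by homotopy equivalent ones.

First let $f=1$, and temporarily put the all-zero smoothing in degree zero. We
claim the bound $(n^2-j^2)/2$, by induction on $n$. Write
$F_n=(F_{n-1}\ot1)T_n$, where in $T_n$ the last strand encircles the others.
Take a term $\gamma'\bar\gamma$ of through-degree $j$ in the complex for
$F_{n-1}$. Then $n-1-j$ second Reidemeister moves turn
$(\gamma'\bar\gamma\ot1)T_n$ into $(\gamma'\ot1)T_{j+1}(\bar\gamma\ot1)$, each
move contributing a shift by one. The total shift is at most
\[
\tfrac12\bigl((n-1)^2-j^2\bigr)+n-1-j=\tfrac12\bigl(n^2-(j+1)^2\bigr).
\]
The identity smoothing of $T_{j+1}$ has degree zero. All the others have
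through-degree at most $j-1$ and degree at most
$2j=\frac12((j+1)^2-(j-1)^2)$. This proves the claim. With the alternating
orientation $F_n$ has $\lfloor n^2/2\rfloor$ negative crossings, and
subtracting this gives the case $f=1$.

To pass from $f$ to $f+1$, note that $\gamma'\bar\gamma F_n$ is isotopic to
$\gamma'F_j\bar\gamma$ as an oriented tangle, and apply the case $f=1$ to
$F_j$. This cannot increase the through-degree, so the bounds add.
\end{proof}

Call a framed link \emph{highly twisted} if it has a diagram $D$, with $c$
crossings say, such that the framing of the $a$-th component exceeds its
blackboard framing by $f_a\ge2c+1$ for every $a$. Every link has such
framings. An unlink with all framings equal to $1$ is an example.

Fix such a link $L$ and a vector $\ue\in\{0,1\}^k$, so that $L^\ue$ is a
sublink. Its Euler characteristic is non-zero, so there is a largest $\tau$
with $\KH^\tau(L^\ue)\ne0$, and $\tau\ge-c$. Put
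\[
N=\KH^\tau(L^\ue),\qquad B=\bigotimes_aB_{\eps_a},\qquad
P(\un)=\bigotimes_aP_{\eps_a}(n_a).
\]
Dots make $N$ a $B$-module. It is finitely generated, being the top cohomology
of a bounded complex of finitely generated free $R$-modules.

\begin{prop}\label{prop:top}
Let $L$ be highly twisted and $\un\equiv\ue\pmod2$. Then $\KH^j(L^\un)=0$ for
$j>\tau$, and the natural map
\[
\Phi\colon N\ot_BP(\un)\to\KH^\tau(L^\un),\qquad y\ot g\mapsto g(y),
\]
is an isomorphism.
\end{prop}

\begin{proof}
A diagram of $L^\un$ is obtained by inserting $F_{n_a}^{f_a}$ in the $a$-th
cable of $D^\un$. Replace these braids by the complexes of Lemma
\ref{lem:twist}, chosen over $S$, and let $Q$ be their product. For a term $X$
of $Q$, let $D[X]$ be the diagram with the flat tangles $X$ inserted. Filtering
by the degree in $Q$ gives a spectral sequence
\[
E_1^{i,j}=\bigoplus_{X\text{ in }Q^i}\KH^j(D[X])\ \Longrightarrow\
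\KH^{i+j}(L^\un).
\]

\emph{Step 1: the top degree.} Let $J$ be the largest through-degree of the
tangles in $X$. Up to a split unlink, $D[X]$ is isotopic to a blackboard cable
of $D$ with at most $J$ copies of each component. That cable has at most
$c\lceil J^2/2\rceil$ positive crossings. So if $J\ge2$, the term $X$
contributes only in total degrees at most
\[
c\lceil J^2/2\rceil-(2c+1)\lfloor J^2/2\rfloor\le-c-2\le\tau-2.
\]
If $J\le1$, then $D[X]$ is $L^\ue$ together with a split unlink, and its
homology vanishes above degree $\tau$. All terms of $Q^0$ and $Q^{-1}$ are of
this kind, and $Q^i=0$ for $i>0$. Hence $\KH^j(L^\un)=0$ for $j>\tau$, and
\begin{equation}\label{eq:coker}
\KH^\tau(L^\un)=\operatorname{coker}\bigl(E_1^{-1,\tau}\to E_1^{0,\tau}\bigr).
\end{equation}

\emph{Step 2: $\Phi$ is onto.} By \eqref{eq:coker}, $\KH^\tau(L^\un)$ is
spanned by the images of the inclusions $X\to Q$ of the terms of $Q^0$. On one
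cable, such an inclusion gives a chain map $\gamma'\bar\gamma\to F_n^f$, where
$\gamma,\gamma'\colon\eps\to n$ are cup diagrams. Composition with
$\bar\gamma$ is left adjoint to composition with $\gamma$, and the counit is
the saddle cobordism $\gamma\bar\gamma\to1_n$. So this chain map factors
through the saddle map $F_n^f\gamma\bar\gamma\to F_n^f$.

Insert $F_n^f\gamma\bar\gamma$ in each cable. Every cup of $\gamma$ joins its
mirror image to form a circle, and these circles bound disjoint discs running
along the cable. The link is therefore $L^\ue$ with a split unlink. Its
homology in degree $\tau$ is spanned by the images of $N$ under these discs,
with or without dots. The saddles complete the discs to the annuli of the
cobordism defined by $\gamma$. Thus every class is in the image of $\Phi$.

\emph{Step 3: $\Phi$ is injective.} The map in \eqref{eq:coker} is induced by
dotted cobordisms in the thickened framing annuli. They connect systems of
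curves with $\eps_a$ essential circles in the $a$-th annulus. By neck-cutting,
such a cobordism reduces to a combination of dotted discs and, if $\eps_a=1$,
a dotted vertical annulus. This reduction takes place in the thickened annulus
and does not involve $D$. Consequently the map in \eqref{eq:coker} is obtained
by applying $N\ot_B-$ to a map of free $B$-modules which is defined over $S$
and independent of $D$. If $Z$ is the cokernel of the latter map, then
$\KH^\tau(L^\un)\cong N\ot_BZ$.

To identify $Z$, work over $S$ and take the unlink $U$ with framings $f_a$.
Here $N=B$ and $Z=\KH^0(U^\un)$. A labelling as in (K3) amounts to an
orientation of $U^\un$. Let $w_a$ be the number of copies of the $a$-th
component running forwards minus the number running backwards. The degree is
then $-\frac12\sum_af_a(w_a^2-\eps_a)$, which vanishes exactly when
$|w_a|=\eps_a$ for all $a$. So the rank of $Z$ over $S$ is
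$\prod_a2^{\eps_a}\binom{n_a}{\lfloor n_a/2\rfloor}$. By Lemma
\ref{lem:basis}, $P(\un)$ is free of the same rank, and it surjects onto $Z$
by Step 2. Hence $Z\cong P(\un)$ over $S$, and therefore over $R$.

For general $L$, the map $\Phi$ is now a surjection between isomorphic
finitely generated modules over a commutative ring. Such a map is injective.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be a non-zero commutative ring, $h,t\in R$, and let $d=d_R(\un)$ be
given by \eqref{eq:d}.
\begin{enumerate}
\item For every framed link $L$ we have $\KH^i_\un(L)=0$ for $i>d$.
\item For every highly twisted link $L$ we have $\KH^d_\un(L)\neq0$.
\item If $d=0$, then $\KH^0_\un(L)=\KH^*(L^\un)^{\mathfrak S_\un}$ for every
framed link $L$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{prop:vanish}.

If $\delta$ is invertible, part (2) is in Proposition \ref{prop:unit}.
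Otherwise localise at a maximal ideal attaining the maximum in \eqref{eq:d},
with residue characteristic $p$. Take $\ue\equiv\un\pmod 2$, and define
$\tau$, $N$, $B$ over the local ring. The complex $P(C_\un)$ consists of
finitely generated free $B$-modules, and is exact above degree $d$ by
Proposition \ref{prop:vanish}. So its cohomology in degree $d$ is finitely
generated and commutes with tensor products over $B$. Proposition
\ref{prop:top} gives
\[
\KH^{d,\tau}_\un(L)\cong N\ot_B\cH^dP(C_\un).
\]
Choose a maximal ideal of $B$ in the support of $N$, and let $\bK$ be an
algebraic closure of its residue field. As $B$ is finite over $R$, this field
has characteristic $p$, and $\delta=0$ in it. By Lemma \ref{lem:cell} and the
K\"unneth formula,
\[
\bK\ot_B\cH^dP(C_\un)\cong\bigotimes_a\ \bigoplus_{m}
\Ext_G^{d_p(n_a)}(\Delta(m),\Delta(n_a)).
\]
This is non-zero by Lemma \ref{lem:gfd}, or trivially if $p=0$. Two finitely
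generated modules with a common point in their supports have non-zero tensor
product, so (2) follows.

For (3), $\KH^0_\un(L)$ is the common kernel of the caps $\cap_l$, while the
invariants are the common kernel of the maps $\cup_l\cap_l$. It is enough to
give each cup a left inverse. If $n_a\ge3$, a neighbouring cap is one. If
$n_a=2$, then $d_2(2)=1$ shows that no maximal ideal contains both $2$ and
$\delta$. So $2\alpha+h\beta=1$ for some $\alpha,\beta\in R$, and
$\alpha\cap+\beta\cap^\bullet$ is a left inverse.
\end{proof}

\begin{cor}\label{cor:iff}
The $\un$-coloured homology of every framed link is concentrated in cabling
degree zero if and only if the following holds: whenever a maximal ideal
contains $\delta$ and a prime $p$, each $n_a+1$ has the form $\mu p^s$ with
$\mu<p$.
\end{cor}

For instance, take $R=\bZ$ and $h=t=0$. The unknot with framing $1$ has
$\KH^{1,0}_2=\bZ/2$, since $\cap\cup=2$ and $\cap\cup^\bullet=0$. For even
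colours the whole top internal degree can be written down, and it does not
depend on the link.

\begin{thm}\label{thm:ext}
Let $R$ be a field and $h=t=0$. If $L$ is highly twisted and all the colours
are even, then $\KH^{*,j}_\un(L)=0$ for $j>0$, and as graded vector spaces
\[
\KH^{*,0}_\un(L)\cong\bigotimes_{a=1}^k\ \bigoplus_{m\text{ even}}
\Ext^*_{SL_2}(\Delta(m),\Delta(n_a)).
\]
This is non-zero in every cabling degree from $0$ to $d_R(\un)$.
\end{thm}

\begin{proof}
Here $L^\ue$ is empty, so $\tau=0$ and $N=B=R$. The formula follows from
Proposition \ref{prop:top} and Lemma \ref{lem:cell}. Suppose that $i\ge1$ and
$\Ext^i_G(\Delta(m),\Delta(n))=0$ for all $m$. By \eqref{eq:shift} and (G2),
$Z^{i-1}$ has a good filtration, and all the higher groups vanish too. Lemma
\ref{lem:gfd} then forces $i>d_p(n)$. Degree zero is covered by $m=n$.
\end{proof}

\section{Torsion in Bar-Natan theory}\label{sec:torsion}

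In this section $R=\bF_p[H]$, $h=H$ and $t=0$. For $p=2$ this is Bar-Natan's
bigraded theory, from which the theory of \cite{MT} is obtained by setting
$H=1$. Define $r$, $s$ and $e_p(n)$ by
\[
p^r\le n+1<p^{r+1},\qquad p^s\,\|\,n+1,\qquad e_p(n)=p^r-p^s.
\]
Note that $e_p(n)=0$ if and only if $d_p(n)=0$.

Index the standard basis of $V^{\ot(p^s-1)}$ by words in $+$ and $-$. The
symmetriser has entry $\binom{p^s-1}{l}^{-1}\equiv(-1)^l\pmod p$ between two
words which both have $l$ minus signs, and its other entries are zero. So it
reduces modulo $p$, and by (G1) gives an idempotent $\pi_s$ of $\TL$ over
$\bF_p$. This is the Jones--Wenzl projector, with image $\St_s$. We regard
tilting modules as summands of objects of $\cD$. The next lemma is a dotted
version of the partial trace formulas for such projectors, as in \cite{TW}.

\begin{lem}\label{lem:trace}
Let $r\geq s$ and $e=p^r-p^s$. In $\cD$, multiplication by $H^e$ on $\St_s$
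factors through $\St_r\ot V^{\ot e}$.
\end{lem}

\begin{proof}
We calculate with $E$ for $x=\operatorname{diag}(H,0)$, which is faithful by
Lemma \ref{lem:basis}. On each strand, one of $x$ and $H-x$ acts as $H$ times
the projection onto the $+$ line. Put this decoration on the last $e$ strands
of $\pi_r$, and close those strands up. The entry of the result between words
$w$ and $w'$ is $H^e$ times the entry of $\pi_r$ between $w+\cdots+$ and
$w'+\cdots+$. By the formula above, the result is $H^e\pi_s$.
\end{proof}

\begin{lem}\label{lem:tilt}
If $n<p^{r+1}$, then $\St_r\ot\Delta(n)$ is tilting.
\end{lem}

\begin{proof}
It has a Weyl filtration by (G2). It remains to show that $\St_r\ot L(m)$ has
a good filtration for each simple module $L(m)$ with $m<p^{r+1}$. For $r=0$ we
have $L(m)=\nabla(m)$. For $r>0$ write $m=m_0+pm'$ with $0\le m_0<p$.
Steinberg's tensor product theorem gives
\[
\St_r\ot L(m)\cong\nabla(m_0)\ot\St_1\ot\bigl(\St_{r-1}\ot L(m')\bigr)^{[1]},
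\]
and we conclude by induction, using (G3) and (G2).
\end{proof}

\begin{thm}\label{thm:torsion}
Over $\bF_p[H]$ the following hold.
\begin{enumerate}
\item For every framed link and all $i>0$, the group $\KH^i_\un(L)$ is killed
by $H^{\sum_ae_p(n_a)}$.
\item If $e_p(n)>0$, there is a framed link, with one component coloured $n$
and any others coloured $1$, whose homology in positive cabling degree is not
killed by $H^{p^r-p^{r-1}-1}$.
\end{enumerate}
In particular the exponent $e_p(n)$ is optimal when $r=s+1$. If
$n+1=(2p-1)p^s$, it is attained by the unknot with framing $1$.
\end{thm}

\begin{proof}
(1) By (G3), $\Delta(n)$ has $\St_s$ as a tensor factor. Since $\St_s$ is
self-dual, it is a retract of $\St_s^{\ot3}$. So $\Delta(n)$ is a retract of
$\St_s\ot\St_s\ot\Delta(n)$, and $C_n$ is a homotopy retract of
$\St_s\ot\St_s\ot C_n$. By Lemma \ref{lem:trace}, multiplication by $H^e$ on
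$C_n$, where $e=e_p(n)$, factors up to homotopy through
\[
\St_r\ot V^{\ot e}\ot\St_s\ot C_n.
\]
By Lemma \ref{lem:tilt} this complex resolves a tilting module, so it is
homotopy equivalent to a single object in degree zero. Apply this in each of
the $k$ variables.

(2) We have $bp^r<n+1<(b+1)p^r$ for some $b\geq1$. Let $\beta$ be the integer
between $bp$ and $(b+1)p$ which is congruent to $\pm1$ modulo $2p$. Put
$n'=p^{r-1}\beta-1$ and $l=|n-n'|$, so that $d_p(n')=b$ and $l\le n$. By (G3),
the set
\[
\Lambda=\{p^{r-1}\beta'-1:\ \beta'>0,\ \beta'\equiv\pm1\pmod{2p}\}
\]
is a union of blocks. The neighbours of $n'$ in $\Lambda$ correspond to
$\beta'=2bp-\beta$ and $\beta'=2(b+1)p-\beta$, and $2n-n'$ lies strictly
between them. The Weyl factors of $\Delta(n)\ot V^{\ot l}$ have highest
weights between $n'$ and $2n-n'$, and $\Delta(n')$ occurs once. It is the only
factor in $\Lambda$, hence a direct summand. Thus $C_{n'}$ is a homotopy
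retract of $C_n\ot V^{\ot l}$.

Let $L$ consist of $l+1$ parallel copies of the $1$-framed unknot, each with
framing $1$. Colour the first by $n$ and the others by $1$, and orient them so
that the cables alternate. These cables are cables of the $1$-framed unknot.
So by Proposition \ref{prop:top}, the group $\cH^bP_\eps(C_{n'})$, where
$\eps\equiv n'\pmod 2$, is a summand of the coloured homology of $L$. Let $P'$
be the quotient of $P_\eps$ in which a dot at the source is zero. By
Proposition \ref{prop:vanish}, $\cH^bP'(C_{n'})$ is a quotient of that
summand.

Give a dot and $H$ degree one. Then $P'(C_{n'})$ is a complex of graded free
$\bF_p[H]$-modules. Remove contractible summands until the differential is
divisible by $H$. By Lemma \ref{lem:cell}, the remaining generators in cabling
degree $i$ and dot degree $(m-\eps)/2$ form a basis of
$\Ext^i_G(\Delta(m),\Delta(n'))$. Only $m\in\Lambda$ and $i\le b$ occur. By
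Lemma \ref{lem:gfd} there is a generator $g$ in cabling degree $b$ for the
smallest element $m_0=p^{r-1}-1$ of $\Lambda$, and it is a cocycle. The next
element of $\Lambda$ is $m_0+2(p^r-p^{r-1})$. By homogeneity, the coefficient
of $g$ in any coboundary is divisible by $H^{p^r-p^{r-1}}$. This proves (2).

Finally, if $n+1=(2p-1)p^s$ then $n'=n$ and $l=0$.
\end{proof}

When $r\ge s+2$ we do not know where the optimal exponent lies between
$p^r-p^{r-1}$ and $p^r-p^s$.

\section{Khovanov's alternative definition}\label{sec:alt}

Reflecting the diagrams in $C_n$ replaces caps by cups and gives a chain
complex $\overline C_n$. Let $\overline{\KH}{}^{\,i,j}_\un(L)$ be the homology
obtained from it, with $i\ge0$. The two definitions were shown to agree in
\cite{MT} for the filtered theory, and in \cite{RvM} in characteristic zero.
The argument in \cite{MT} represents homology classes by harmonic elements.
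This step is not automatic over $\bF_2$, where the pairing has isotropic
vectors, and the following proof avoids it.

\begin{thm}\label{thm:alt}
Let $R$ be a field. Then
$\overline{\KH}{}^{\,i,j}_\un(L)\cong\KH^{i,j}_\un(L)$ for all framed links
$L$ and all $i,j$ if and only if $d_R(\un)=0$. If $d_R(\un)>0$, the two
theories differ on every highly twisted link.
\end{thm}

\begin{proof}
Reflection is an anti-automorphism of $\cD$, so it makes the linear dual of a
module into a module. Proposition \ref{prop:vanish} therefore holds for
$\overline C_\un$ as well. If $d_R(\un)=0$, then for each $j$ both complexes
have homology only in degree zero. They have the same terms, so the same Euler
characteristic, and their homologies are isomorphic.

Suppose $d=d_R(\un)>0$. Then $\delta=0$, and we may assume that $R$ is
algebraically closed. The complex $E(\overline C_n)$ is dual to $E(C_n)$, so
it is a finite resolution of $\nabla(n)$ by tilting modules. By (G2) and Lemma
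\ref{lem:cell}, $W_m(\overline C_n)$ has homology only in degree zero.

Let $L$ be highly twisted. The $B$-module $N$ has finite length and $P$ is
free over $B$. So, by Lemma \ref{lem:cell}, $N\ot_BP$ has a finite filtration
whose quotients are direct sums of functors $W_{m_1}\ot\cdots\ot W_{m_k}$.
Proposition \ref{prop:top} now gives
$\overline{\KH}{}^{\,i,\tau}_\un(L)=0$ for all $i>0$. On the other hand, the
proof of Theorem \ref{thm:main} shows that $\KH^{d,\tau}_\un(L)\ne0$.
\end{proof}

\end{document}
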